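\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\sK}{\mathcal K}
\newcommand{\sO}{\mathcal O}
\newcommand{\sV}{\mathcal V}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\Sch}{\mathbf{Sch}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\pf}{{\mathrm{pf}}}
\newcommand{\tr}{{\mathrm{tr}}}
\newcommand{\BM}{{\mathrm{BM}}}
\newcommand{\et}{{\text{\rm\'et}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Spec}{Spec}
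\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\addtocounter{section}{-1}
\title{The finiteness of Suslin homology in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Suslin homology with finite coefficients of a variety over an algebraically closed field is finite, with no restriction on the order of the coefficients. The part at the characteristic $p$ was known under the assumption of resolution of singularities. For a smooth variety, we compute the mod $p$ groups as the \'etale homology of the quotient of any smooth projective Galois alteration. The proof uses a weak form of motivic duality, valid without inverting $p$, and Smith theory.
\end{abstract}

\maketitle
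\tableofcontents

\section{Introduction}
The purpose of this paper is to prove the finiteness of Suslin homology with $p$-torsion coefficients in characteristic $p$.

Let $X$ be a separated scheme of finite type over an algebraically closed field $k$ of characteristic $p>0$. Let $C_n(X)$ be the free abelian group on the integral closed subschemes of $\Delta^n\times X$ which are finite and surjective over $\Delta^n$. The {\em Suslin homology} of $X$ with coefficients in an abelian group $A$ is
\[
H_i^S(X,A):=H_i(C_*(X)\otimes A).
\]
For $m$ prime to $p$, the work of Suslin--Voevodsky \cite{SV96}, combined with de Jong's alterations \cite{dJ}, identifies $H_i^S(X,\Z/m)$ with the dual of $H^i_\et(X,\Z/m)$. In particular, these groups are finite.

There is no such identification for $m=p$: the affine line has the Suslin homology of a point, while $H^1_\et(\A^1,\Z/p)$ is infinite. Geisser \cite{GeS} showed that $H^S_i(X,\Z/p^r)$ is nevertheless finite, and vanishes for $i>\dim X$, if one assumes resolution of singularities. The case $i=1$ is studied by Geisser--Schmidt \cite{GS}, and H\"ubner--Schmidt \cite{HS} have proposed tame cohomology as the dual theory in all degrees. The usual ways of replacing resolution by alterations do not apply here. The degree of an alteration may be divisible by $p$, and the Artin--Schreier cover of $\A^1$ shows that mod $p$ Suslin homology does not satisfy descent for finite covers.

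Our main result removes the assumption of resolution.

\begin{mainthm}
Let $X$ be a separated scheme of finite type over $k$.
\begin{enumerate}
\item $H_i^S(X,\Z/m)$ is finite for all $i$ and all $m\ge1$. If $m$ is a power of $p$, it is zero for $i>\dim X$.
\item If $X$ is reduced and quasi-projective, then
\[
\dim\,\colim_{\bar X}H^i_\et(\bar X,\Z/p)=\dim H_i^S(X,\Z/p)<\infty,
\]
where $\bar X$ runs over the projective compactifications of $X$.
\item Suppose $X$ is smooth and connected. Let $\bar Y$ be a smooth projective variety with an action of a finite group $G$, such that $k(\bar Y)^G$ is a purely inseparable extension of $k(X)$. Then
\[
\dim H_i^S(X,\Z/p)=\dim H^i_\et(\bar Y/G,\Z/p).
\]
\end{enumerate}
\end{mainthm}

A pair $(\bar Y,G)$ as in (3) always exists, by de Jong's theorem. Thus the singular variety $\bar Y/G$ can take the place of the missing smooth compactification, even when $p$ divides the order of $G$. The limit in (2) is the form taken by tame cohomology under the comparison theorems of \cite{HS, Hu}; we will not need this interpretation.

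The first step is a substitute for duality. Smooth $k$-schemes are known to be dualizable in the motivic stable homotopy category $\SH(k)$ after inverting $p$ (see \cite{EK}), but this destroys the groups we wish to study. Using Temkin's inseparable local uniformization \cite{Te}, we show that for $\pi:X\to\Spec k$ proper, pull-back by a high power of Frobenius on $\pi_*\one$ is of {\em trace class} in $\SH(k)$ itself. Frobenius acts invertibly on Suslin homology, so this is enough to compare the Suslin homology of a projective scheme with its Borel--Moore homology. The latter has been computed by Geisser \cite{GeD}, without resolution.

Next, the invertibility of Frobenius shows that mod $p$ Suslin homology vanishes on positive Tate twists. It is therefore a birational invariant of smooth varieties, by the argument used for the zeroth slice in \cite{Le, KS}. A second application of Temkin's theorem shows that the dual theory on $X$ is the limit of its values on the compactifications of $X$.

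This gives the equality in (2), but it puts no bound on the limit. For the bound, we start from a dense open subscheme $Y$ of a smooth projective $\bar Y$. By birational invariance, the tower of compactifications of $Y$ has the mod $p$ cohomology of $\bar Y$. Smith theory shows that this property survives division by a finite group, and de Jong's theorem completes the proof.

The technique of testing a motivic statement on valuation rings is taken from \cite{KM, EHIK1}. Our use of Smith theory follows its classical application to orbit spaces \cite[Chapter III]{Br}; for the \'etale setting, see \cite{Se}. With rational coefficients, the cohomological triviality of quotient singularities is due to Chatzistamatiou--R\"ulling \cite{CR}, in terms of Witt vector cohomology. We do not prove that smooth varieties are dualizable in $\SH(k)$, and our finiteness results concern weight zero only.

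\section{Sheaves, spectra and motives}

\subsection{Notation}
We fix an algebraically closed field $k$ of characteristic $p>0$, set $\Lambda:=\Z/p$, and write $W^*$ for the dual of a $\Lambda$-vector space $W$. We let $\Sch/k$ be the category of separated $k$-schemes of finite type and $\Sm/k$ the full subcategory of smooth schemes. Limits and colimits of spaces or spectra are homotopy limits and colimits.

For a presheaf $F$ on $\Sch/k$ and a $k$-algebra $R$, we set
\[
F(R):=\colim_{A\to R}F(\Spec A),
\]
with $A$ running over the $k$-algebras of finite type. If $F$ is a presheaf of spectra, we write $F^i(X):=\pi_{-i}F(X)$, and for a presheaf of spaces $P$ we set $F(P):=\lim_{T\to P}F(T)$.

We abbreviate $H^i_\et(X,\Lambda)$ to $H^i(X)$. These groups are invariant under universal homeomorphisms. For $X$ proper they are finite, vanish for $i>\dim X$, and are unchanged on replacing $X$ with $X\times\P^r$ or $k$ with a larger algebraically closed field \cite[Expos\'es VIII, X, XII, XIV]{SGA4}.

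\subsection{Valuation rings}
An {\em abstract blow-up square} is formed by a closed subscheme $Z\subset X$, a proper map $X'\to X$ which is an isomorphism over $X\setminus Z$, and $Z':=Z\times_XX'$. A presheaf of spectra on $\Sch/k$ is a {\em cdh sheaf} if it vanishes on the empty scheme and takes Nisnevich squares and abstract blow-up squares to cartesian squares. We use two facts.
\begin{enumerate}
\item[V1.] The cdh topology on $\Sch/k$ is hypercomplete, and the henselian valuation rings over $k$ form a conservative family of points \cite{GK}, \cite[\S2.4]{EHIK1}. Thus a cdh sheaf vanishing on these rings is zero. Also, a map of presheaves of spaces which is an equivalence on these rings is inverted by every cdh sheaf.
\item[V2.] A perfect valuation ring over $k$ is a filtered colimit of smooth $k$-algebras. This is a consequence of Temkin's theorem \cite[Corollary 1.3.3]{Te}; see \cite[\S4.1]{AD}.
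\end{enumerate}

Let $\sV$ be the class of perfect henselian valuation rings over $k$. By V2, the value $F(V)$ for $V\in\sV$ is the filtered colimit over the {\em smooth} algebras $A\to V$. We use this as the definition of $F(V)$ when $F$ is given only on smooth affine schemes.

\subsection{Motivic spectra}
For $\pi:X\to\Spec k$ in $\Sch/k$ and $E\in\SH(k)$, set $E(X):=\map(\one,\pi_*\pi^*E)$. If $X$ is smooth, this is $\map(\Sigma^\infty X_+,E)$. We refer to \cite{CD} for the six operations, and record the following properties.
\begin{enumerate}
\item[S1.] The functor $X\mapsto\pi_*\pi^*E$ satisfies cdh descent \cite[Proposition 3.7]{Ci}.
\item[S2.] For $X$ proper, put $A_X:=\pi_*\one$. Then $\pi_*\pi^*E\cong A_X\otimes E$, by the projection formula.
\item[S3.] Suppose that a map of $k$-algebras $R\to R'$ carries an ideal $J$ isomorphically onto an ideal of $R'$. Then
\[
\fib[E(R)\to E(R')]\cong\fib[E(R/J)\to E(R'/J)].
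\]
This is Milnor excision \cite{EHIK2}. Our $E(R)$ agrees with the cohomology computed in $\SH(\Spec R)$ by continuity \cite[Appendix C]{Ho}.
\end{enumerate}

\subsection{Motives}
Let $\DM(k)$ be the stable category of Voevodsky motives with coefficients in $\Lambda$. We have the symmetric monoidal, colimit preserving functor $\gamma:\SH(k)\to\DM(k)$, with $\gamma(\Sigma^\infty X_+)=M(X)$. Its right adjoint sends the unit to the oriented ring spectrum $H$ representing motivic cohomology with coefficients in $\Lambda$.

For $X\in\Sch/k$, let $\Z_\tr(X)$ be the usual presheaf with transfers on $\Sm/k$, and put $\Lambda_\tr(X):=\Z_\tr(X)\otimes\Lambda$. Thus $C_*(X)=\Z_\tr(X)(\Delta^*)$. By \cite[Lecture 14]{MVW} and the cancellation theorem \cite{Vo}, we have the natural isomorphism
\begin{equation}\label{eqn:Suslin}
\map_{\DM(k)}(\one,M(X))\cong C_*(X)\otimes\Lambda,\qquad X\in\Sm/k.
\end{equation}
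None of the results recalled in this section requires resolution of singularities.

\section{Perfection}

\subsection{The construction}
For $X\in\Sch/k$ and $n\in\Z$, let $X_n$ be the scheme $X$, with structure map composed with the $n$th power of the Frobenius automorphism of $\Spec k$. The functor $X\mapsto X_n$ is an auto-equivalence of $\Sch/k$, and the absolute Frobenius gives $k$-morphisms $X_{n+1}\to X_n$. For a presheaf $F$ of spaces or spectra, define
\[
F^\pf(X):=\colim_{n\ge0}F(X_n).
\]
For a $k$-algebra $R$ with perfection $R_\pf$, we have $F^\pf(R)=F(R_\pf)$. The presheaf $F^\pf$ inverts universal homeomorphisms, since these induce isomorphisms on perfections \cite[Lemma 3.8]{BS}. If $F$ is a cdh sheaf of spectra, then so is $F^\pf$.

\begin{lem}\label{lem:Perf}
Let $F$ be a cdh sheaf of spectra on $\Sch/k$.
\begin{enumerate}
\item If $F$ vanishes on $\Sm/k$, then $F^\pf=0$.
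\item Let $P\to Q$ be a map of presheaves of spaces such that $P(V)\to Q(V)$ is an equivalence for all $V\in\sV$. Then $F^\pf(Q)\to F^\pf(P)$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
The perfection of a henselian valuation ring is in $\sV$. Thus (1) follows from V1 and V2.

In (2), the same remark and V1 show that $F^\pf$ inverts $P^\pf\to Q^\pf$. It remains to see that $F^\pf$ inverts $P\to P^\pf$ for every $P$. Since $P\mapsto P^\pf$ preserves colimits, we may assume that $P$ is represented by some $X$. Then $P^\pf$ is the colimit of the Frobenius maps $X\to X_{-1}\to X_{-2}\to\cdots$, and $F^\pf$ inverts each of these.
\end{proof}

\subsection{The trace class theorem}

\begin{Def}
A map $f:A\to A'$ in $\SH(k)$ is {\em of trace class} if there are an object $B$ and maps
\[
u:\one\to B\otimes A',\qquad e:A\otimes B\to\one
\]
such that $f=(e\otimes\id_{A'})\circ(\id_A\otimes u)$.
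\end{Def}

If $f$ is of trace class, then so is each shift $\Sigma^if$.

\begin{thm}\label{thm:Trace}
Let $X$ be proper over $k$. For some $n\ge0$, the pull-back $A_X\to A_{X_n}$ is of trace class.
\end{thm}

\begin{proof}
Put $A:=A_X$, let $B$ be the internal Hom from $A$ to $\one$, and let $e$ be the evaluation. For $\pi:T\to\Spec k$ in $\Sch/k$, the map $\pi^*e$ induces a natural map
\begin{equation}\label{eqn:Trace}
\map_{\SH(T)}(\one,\pi^*B)\to\map_{\SH(T)}(\pi^*A,\one).
\end{equation}
Both sides are cdh sheaves in $T$, by S1. For $T$ smooth, both sides are identified with $\map(\Sigma^\infty T_+\otimes A,\one)$, and the map is an equivalence. For $T$ proper, S2 identifies \eqref{eqn:Trace} with the map
\[
\map(\one,B\otimes A_T)\to\map(A,A_T),\qquad u\mapsto(e\otimes\id)\circ(\id\otimes u).
\]
Applying Lemma~\ref{lem:Perf}(1) to the cofiber of \eqref{eqn:Trace}, we find that
\[
\colim_n\,[\one,B\otimes A_{X_n}]\to\colim_n\,[A,A_{X_n}]
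\]
is bijective. The class of $\id_A$ is therefore in the image, which is the assertion.
\end{proof}

\section{Suslin cohomology}
We now represent the dual of Suslin homology by a motivic spectrum, first on smooth schemes and then on all of $\Sch/k$.

\subsection{First properties}

\begin{lem}\label{lem:Frob}
For $X\in\Sm/k$, the Frobenius $f:X\to X_{-1}$ induces an isomorphism on $H_*^S(-,\Lambda)$.
\end{lem}

\begin{proof}
Since $\Delta^*$ is defined over the prime field, base change by the Frobenius automorphism of $k$ gives an isomorphism of complexes $\tau:C_*(X)\to C_*(X_{-1})$. Let $\phi:\Delta^*\to\Delta^*$ be the cosimplicial map raising each coordinate to the $p$th power.

We have $f_*=\phi^*\circ\tau$. Indeed, let $W\subset\Delta^n\times X$ be a generator of $C_n(X)$. The homeomorphism $\phi\times f$ carries $W$ onto $\tau W$, so the cycles $f_*W$ and $\phi^*\tau W$ have the same irreducible support. They also have the same degree over $\Delta^n$, namely that of $W$, so they are equal.

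The maps
\[
\A^1\times\Delta^n\to\Delta^n,\qquad (s,t)\mapsto(1-s)t+s\phi(t)
\]
are compatible with the cosimplicial structure. By \cite[Lemma 2.18]{MVW}, it follows that $\phi^*$ is chain homotopic to the identity.
\end{proof}

\begin{prop}\label{prop:Birational}
Let $U$ be a dense open subscheme of $X\in\Sm/k$. Then $H_*^S(U,\Lambda)\to H_*^S(X,\Lambda)$ is an isomorphism.
\end{prop}

\begin{proof}
Take $Z\in\Sm/k$. The Frobenius of $Z\times\G_m$ is the product of the Frobenius of $Z$ with the $p$th power map. It respects the decomposition
\[
M(Z\times\G_m)=M(Z)\oplus M(Z)(1)[1],
\]
and is zero on the second summand, as the $p$th power map acts on $\Lambda(1)[1]$ by $p=0$. By Lemma~\ref{lem:Frob} and \eqref{eqn:Suslin}, we thus have $\map(\one,M(Z)(1))=0$. Replacing $Z$ with $Z\times\G_m^{c-1}$ gives $\map(\one,M(Z)(c))=0$ for all $c\ge1$.

Now stratify $X\setminus U$ by smooth subschemes, as in \cite[\S7]{Le}. The Gysin triangles \cite[Theorem 15.15]{MVW} express the cone of $M(U)\to M(X)$ as a finite extension of motives $M(Z)(c)[2c]$ with $c\ge1$. The result follows.
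\end{proof}

\subsection{The representing spectrum}
The unit of $\DM(k)$ is compact, so the functor
\[
\Gamma:\SH(k)\to D(\Lambda),\qquad\Gamma(M):=\map_{\DM(k)}(\one,\gamma M)
\]
preserves colimits. Let $K\in\SH(k)$ be the value of its right adjoint on $\Lambda$, and let $\epsilon:\pi_0\Gamma(K)\to\Lambda$ be given by the counit. We thus have the bijection
\begin{equation}\label{eqn:K}
[M,K]\cong(\pi_0\Gamma M)^*,\qquad g\mapsto\epsilon\circ\Gamma(g).
\end{equation}
For $X$ smooth, $K(X)$ is the dual of the complex $C_*(X)\otimes\Lambda$.

\begin{Def}
We let $\sK$ be the cdh sheaf $K^\pf$ on $\Sch/k$.
\end{Def}

By Lemma~\ref{lem:Frob}, the map $K(X)\to\sK(X)$ is an equivalence for $X$ smooth.

\subsection{Singular schemes}

\begin{thm}\label{thm:Singular}
For $X\in\Sch/k$, $\sK(X)$ is naturally equivalent to the dual of $C_*(X)\otimes\Lambda$. In particular, $\sK^i(X)\cong H_i^S(X,\Lambda)^*$.
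\end{thm}

The proof takes three lemmas.

\begin{lem}\label{lem:Stalk}
Take $V\in\sV$, with fraction field $L$. Let $\bar V$ be the integral closure of $V$ in an algebraic closure $\bar L$, and let $\Pi$ be the Galois group of $\bar L/L$. For $X\in\Sch/k$ there is a natural isomorphism
\[
\Z_\tr(X)(V)\cong\Z[X(\bar V)]^\Pi.
\]
\end{lem}

\begin{proof}
By \cite{SV00} (see also \cite[Appendix 1A]{MVW}), $\Z_\tr(X)$ is the restriction to $\Sm/k$ of the presheaf $T\mapsto c_{\mathrm{equi}}(T\times X/T,0)$ of finite relative cycles on $\Sch/k$. We may therefore compute its value on $V$ as the colimit over the finitely generated subalgebras $A\subset V$.

A relative cycle over a domain is determined by its generic fiber, and pull-back along an inclusion of domains acts on generic fibers by extension of scalars. Thus $\Z_\tr(X)(V)$ embeds in the group of zero-cycles on $X_L$, and each point of a cycle in the image has closure finite over $V$. Conversely, let $W\subset X_V$ be such a closure. Being torsion-free, $\sO(W)$ is finite and free over $V$. So $W$ descends to a closed subscheme of $X_A$, finite and flat over $A$, for some $A$, and this subscheme defines a relative cycle.

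As $L$ is perfect, the group of zero-cycles on $X_L$ is $\Z[X(\bar L)]^\Pi$, compatibly with push-forward. Finally, $X$ is separated, so $X(\bar V)$ is the subset of $X(\bar L)$ consisting of the points whose closure in $X_V$ is finite over $V$.
\end{proof}

Call a presheaf with transfers $F$ of $\Lambda$-vector spaces on $\Sm/k$ {\em negligible} if $F(V)=0$ for all $V\in\sV$. The functors $F\mapsto F(V)$ are exact and commute with direct sums.

Let $R$ be a presheaf of sets on smooth affine schemes. A {\em resolution} of $R$ is a map $S_\bullet\to R$ which is a trivial Kan fibration on each smooth affine scheme, where each $S_n$ is a formal coproduct of smooth affine schemes. Resolutions exist, by the small object argument. We extend $\Lambda_\tr$ to formal coproducts by taking sums, and $K$ by taking products.

\begin{lem}\label{lem:Resolution}
Take $X\in\Sch/k$. Let $R$ be a subpresheaf of the restriction of $X$ to smooth affine schemes, with $R(V)=X(V)$ for all $V\in\sV$, and let $S_\bullet\to R$ be a resolution. Then
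\begin{enumerate}
\item $\sK(X)\to\Tot\sK(S_\bullet)\cong\Tot K(S_\bullet)$ is an equivalence.
\item The cone of $\Lambda_\tr(S_\bullet)\to\Lambda_\tr(X)$ has negligible homology presheaves.
\end{enumerate}
\end{lem}

\begin{proof}
Taking filtered colimits, we see that $S_\bullet(V)\to X(V)$ is a trivial Kan fibration for each $V\in\sV$. Thus (1) follows from Lemma~\ref{lem:Perf}(2).

For (2), we use the notation of Lemma~\ref{lem:Stalk}. For an open subgroup $\Pi'\subset\Pi$, the ring $\bar V^{\Pi'}$ is in $\sV$, and $T(\bar V)^{\Pi'}=T(\bar V^{\Pi'})$ for all $T\in\Sch/k$. So the map of simplicial discrete $\Pi$-sets $S_\bullet(\bar V)\to X(\bar V)$ is a trivial Kan fibration on the fixed points of each open subgroup. It therefore has the right lifting property for all monomorphisms of simplicial discrete $\Pi$-sets, and hence is an equivariant simplicial homotopy equivalence. Applying the functor $\Z[-]^\Pi\otimes\Lambda$ gives (2).
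\end{proof}

For a complex $F$ of presheaves with transfers, concentrated in non-negative homological degrees, let $h_i(F)$ be the $i$th homology of the total complex of $F(\Delta^*)$. We have the first quadrant spectral sequence
\begin{equation}\label{eqn:SS}
E^2_{i,j}=h_i(H_jF)\Longrightarrow h_{i+j}(F).
\end{equation}

\begin{lem}\label{lem:Negligible}
If $F$ is negligible, then $h_n(F)=0$ for all $n$.
\end{lem}

\begin{proof}
We use induction on $n$, for all $F$ at once, the case $n<0$ being trivial.

Take $T\in\Sm/k$ and $\alpha\in F(T)$. Let $R$ consist of the maps $g$ from smooth affine schemes to $T$ with $g^*\alpha=0$. Since $F$ is negligible, $R(V)=T(V)$ for $V\in\sV$. Choose a resolution $S_\bullet\to R$ and let $C_\alpha$ be the cone of $\Lambda_\tr(S_\bullet)\to\Lambda_\tr(T)$. The section $\alpha$ defines a map $C_\alpha\to F$. By Lemma~\ref{lem:Resolution}(2), $C_\alpha$ has negligible homology. By Lemma~\ref{lem:Resolution}(1), $K(T)\to\Tot K(S_\bullet)$ is an equivalence. All the schemes involved here are smooth, so this says that $h_*(C_\alpha)=0$.

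Let $C$ be the sum of the $C_\alpha$, and let $D$ be the kernel of the surjection $C\to F$. Then $D$ is concentrated in non-negative degrees and has negligible homology, and $h_n(F)\cong h_{n-1}(D)$. The last group is zero by \eqref{eqn:SS} and the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Singular}]
We have the natural maps
\[
(C_*(X)\otimes\Lambda)^*\longrightarrow\lim_{T\to X}K(T)\longleftarrow\sK(X),
\]
where $T$ runs over the smooth affine schemes. The middle term is $\Tot K(S_\bullet)$, for a resolution $S_\bullet$ of the restriction of $X$ to smooth affine schemes. The second map is an equivalence by Lemma~\ref{lem:Resolution}(1). The first is an equivalence by Lemma~\ref{lem:Resolution}(2), Lemma~\ref{lem:Negligible} and \eqref{eqn:SS}.
\end{proof}

\section{Projective schemes}
In this section we compare $\sK$ with \'etale cohomology on projective schemes. We will only need to know that the two theories give maps of the same rank.

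\subsection{Borel--Moore homology}
For $X$ projective, set
\[
H_i^\BM(X):=[\Sigma^iA_X,H]=\Hom_{\DM(k)}(\gamma\Sigma^iA_X,\one).
\]
This is covariant in $X$.

\begin{lem}\label{lem:BM}
Let $f:X\to X'$ be a morphism of projective $k$-schemes. Then $f_*:H_i^\BM(X)\to H_i^\BM(X')$ and $f^*:H^i(X')\to H^i(X)$ have the same rank. In particular, $\dim H_i^\BM(X)=\dim H^i(X)$.
\end{lem}

\begin{proof}
Fix a smooth projective variety $P$ of dimension $N$. For a closed subscheme $Z\subset P$, we have isomorphisms
\begin{equation}\label{eqn:BM}
H_i^\BM(Z)\cong H_Z^{2N-i}(P,\Lambda(N))\cong\CH_0(Z,i;\Lambda)\cong H^i(Z)^*,
\end{equation}
natural for inclusions of closed subschemes of $P$. The first comes from the isomorphism $\pi^!H\cong\Sigma^{2N,N}\pi^*H$ on $P$, given by purity and the orientation of $H$. The second comes from the comparison of motivic cohomology with higher Chow groups on the open subschemes of $P$ \cite[Lecture 19]{MVW}, together with Bloch's localization theorem \cite{Bl}. The third is Geisser's duality theorem \cite{GeD}: for each $Z\in\Sch/k$ and each $m\ge1$, the group $\CH_0(Z,i;\Z/m)$ is dual to $H^i_c(Z_\et,\Z/m)$, compatibly with proper maps.

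Choose an embedding $X\subset\P^r$, put $W:=X'\times\P^r$, and embed $W$ in a projective space $P$. Let $q:W\to X'$ be the projection, let $g:X\to W$ be the closed immersion with $qg=f$ given by our embedding, and let $s:X'\to W$ be a constant section of $q$. The map $s^*$ is an isomorphism on $H^i$. By \eqref{eqn:BM}, $s_*$ is an isomorphism on $H_i^\BM$, and hence so is $q_*$. Thus $f$ and $g$ induce maps of equal rank in each of the two theories. For $g$, the lemma follows from \eqref{eqn:BM}.
\end{proof}

\subsection{The duality theorem}
For $A\in\SH(k)$, define the natural map
\[
\beta_A:[\one,A\otimes K]\to\Hom_{\DM(k)}(\gamma A,\one)^*,\qquad
\beta_A(a)(b):=\epsilon\big((b\otimes\id)\circ\gamma a\big).
\]
Both sides are covariant in $A$.

\begin{lem}\label{lem:Diagonal}
Let $f:A\to A'$ be of trace class. Then there is a map
\[
\delta:\Hom_{\DM(k)}(\gamma A,\one)^*\to[\one,A'\otimes K]
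\]
with $\delta\circ\beta_A=f_*$ and $\beta_{A'}\circ\delta=f_*$.
\end{lem}

\begin{proof}
Choose $B$, $u$ and $e$ for $f$. We omit the symmetry isomorphisms from the notation. Each $c\in\pi_0\Gamma(B)$ gives the map
\[
\hat c:=\gamma e\circ(\id\otimes c):\gamma A\to\one.
\]
Let $\lambda$ be a linear form on $\Hom(\gamma A,\one)$. By \eqref{eqn:K}, there is a unique $g_\lambda:B\to K$ with $\epsilon(\gamma g_\lambda\circ c)=\lambda(\hat c)$ for all $c$. Set $\delta(\lambda):=(g_\lambda\otimes\id_{A'})\circ u$.

If $\lambda=\beta_A(a)$, then by uniqueness $g_\lambda=(e\otimes\id_K)\circ(a\otimes\id_B)$. Composing with $u$ gives $\delta(\lambda)=(f\otimes\id_K)\circ a$, which is the first identity.

For the second, take $b':\gamma A'\to\one$ and put $c:=(\id\otimes b')\circ\gamma u$. Then $\hat c=b'\circ\gamma f$, so
\[
\beta_{A'}(\delta\lambda)(b')=\epsilon(\gamma g_\lambda\circ c)=\lambda(b'\circ\gamma f).\qedhere
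\]
\end{proof}

\begin{thm}\label{thm:Duality}
For $X$ projective, there is a natural isomorphism $\sK^i(X)\cong H_i^\BM(X)^*$. Consequently, each morphism of projective $k$-schemes induces maps of the same rank on $\sK^i$ and on $H^i$.
\end{thm}

\begin{proof}
By S2, we have $K^i(X)=[\one,\Sigma^iA_X\otimes K]$. The maps $\beta$ thus give a natural map
\[
\sK^i(X)=\colim_nK^i(X_n)\to\colim_nH_i^\BM(X_n)^*.
\]
This is bijective by Lemma~\ref{lem:Diagonal} and Theorem~\ref{thm:Trace}, applied to each $X_n$. The Frobenius maps $X_{n+1}\to X_n$ induce isomorphisms on $H^i$. By Lemma~\ref{lem:BM}, the transition maps on the right are therefore isomorphisms. The last assertion also follows from Lemma~\ref{lem:BM}.
\end{proof}

\begin{cor}\label{cor:Ranks}
Let $(X_\alpha)$ be a cofiltered system of projective $k$-schemes.
\begin{enumerate}
\item The spaces $\colim\sK^i(X_\alpha)$ and $\colim H^i(X_\alpha)$ have the same dimension in $\{0,1,\ldots,\infty\}$.
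\item For each index $\alpha_0$, the map $\sK^i(X_{\alpha_0})\to\colim\sK^i(X_\alpha)$ is an isomorphism if and only if $H^i(X_{\alpha_0})\to\colim H^i(X_\alpha)$ is.
\end{enumerate}
\end{cor}

\begin{proof}
Consider a filtered system of finite dimensional vector spaces. The dimension of the image of a term in the colimit is the least rank of a transition map out of that term. The dimension of the colimit is the supremum of these numbers. So both assertions depend only on the ranks of the maps in the system, including the identity maps.
\end{proof}

\section{Compactifications}

\subsection{The local statement}

\begin{lem}\label{lem:Valuation}
Let $R$ be a valuation ring over $k$ and let $f\in R$ be non-zero. Then $\sK(R)\to\sK(R[1/f])$ is an equivalence.
\end{lem}

\begin{proof}
By V2, $R_\pf$ is a filtered colimit of smooth $k$-algebras $A$. We may assume that each $A$ is a domain, and that $f$ lifts to compatible elements $f_A\in A$, which are necessarily non-zero. The map in question is the colimit of the maps $K(A)\to K(A[1/f_A])$. These are equivalences by Proposition~\ref{prop:Birational}.
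\end{proof}

The rings in the next lemma occur as the local rings of relative Riemann--Zariski spaces, and their structure is well known (see \cite{Te2}).

\begin{lem}\label{lem:Semivaluation}
Let $\sO$ be a local $k$-algebra and $f\in\sO$ a non-zero-divisor. Suppose that each finitely generated ideal containing a power of $f$ is principal. Then $\sK(\sO)\to\sK(\sO[1/f])$ is an equivalence.
\end{lem}

\begin{proof}
We may assume that $f$ is not a unit. Put $J:=\bigcap_nf^n\sO$. As $f$ is a non-zero-divisor, we have $fJ=J$, so $J$ is also an ideal of $\sO[1/f]$.

Since $\sO$ is local, each ideal $(a,f^n)$ is generated by $a$ or by $f^n$. Thus the complement of $J$ is exactly the set of divisors of powers of $f$. This set is multiplicatively closed, so $J$ is prime. For $a,b\notin J$, the ideal $(a,b)$ is generated by $a$ or by $b$. Hence $R:=\sO/J$ is a valuation ring, and $\sO[1/f]/J=R[1/f]$.

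The property S3 passes from $K$ to $\sK$ on taking the colimit over the Frobenius twists. It identifies the fiber of our map with the fiber of $\sK(R)\to\sK(R[1/f])$, which is zero by Lemma~\ref{lem:Valuation}.
\end{proof}

\subsection{The extension theorem}
Let $X$ be reduced and quasi-projective. A {\em compactification} of $X$ is a reduced projective $k$-scheme $\bar X$ containing $X$ as a dense open subscheme. With the morphisms extending $\id_X$, the compactifications form a cofiltered system. The inverse image of $X$ under any of these morphisms is $X$.

\begin{thm}\label{thm:Extension}
The restriction map $\colim_{\bar X}\sK(\bar X)\to\sK(X)$ is an equivalence.
\end{thm}

\begin{proof}
Fix a compactification whose boundary is the support of an effective Cartier divisor $D$. We need only consider the $\bar X$ which dominate it, and we write $D$ for the pull-back to each of these. Let $\Phi_{\bar X}$ be the Zariski sheaf of spectra on $\bar X$ given by
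\[
\Phi_{\bar X}(W):=\fib[\sK(W)\to\sK(W\cap X)].
\]
We must show that $\colim_{\bar X}\Phi_{\bar X}(\bar X)=0$.

Let $\mathcal H^b_{\bar X}$ be the sheaf associated to $\pi_{-b}\Phi_{\bar X}$. The Brown--Gersten spectral sequence
\[
E_2^{a,b}=H^a_{\mathrm{Zar}}(\bar X,\mathcal H^b_{\bar X})\Longrightarrow\pi_{-a-b}\Phi_{\bar X}(\bar X)
\]
is concentrated in the range $0\le a\le\dim X$, so we may pass to the colimit over $\bar X$. By \cite[Tag 0A37]{St}, the colimit of the $E_2^{a,b}$ is $H^a(\mathcal R,\mathcal H^b)$. Here $\mathcal R$ is the inverse limit of the topological spaces $\bar X$, and $\mathcal H^b$ is the colimit of the inverse images of the $\mathcal H^b_{\bar X}$. It thus suffices to show that the stalks of $\mathcal H^b$ vanish.

Take a point $\xi=(\xi_{\bar X})$ of $\mathcal R$. Let $\sO$ be the colimit of the local rings $\sO_{\bar X,\xi_{\bar X}}$, and let $f\in\sO$ be a local equation for $D$. Then $\sO$ is local, $f$ is a non-zero-divisor, and
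\[
\mathcal H^b_\xi=\pi_{-b}\fib[\sK(\sO)\to\sK(\sO[1/f])].
\]
A finitely generated ideal of $\sO$ containing $f^n$ is generated by the stalk of a coherent ideal $\mathcal I\supset\sO_{\bar X}(-nD)$ on some $\bar X$. The blow-up of $\mathcal I$ is again a compactification of $X$, so the ideal is principal. Lemma~\ref{lem:Semivaluation} now gives $\mathcal H^b_\xi=0$.
\end{proof}

\section{Finite quotients}

\subsection{Smith theory}

\begin{prop}\label{prop:Smith}
Let $G$ be a finite group. Let $(Y_\alpha)$ be a cofiltered system of projective $k$-schemes of bounded dimension, with compatible $G$-actions and with a final term $Y_0$. If $H^*(Y_0)\to\colim H^*(Y_\alpha)$ is an isomorphism, then so is
\[
H^*(Y_0/G)\to\colim H^*(Y_\alpha/G).
\]
\end{prop}

\begin{proof}
Suppose that we have \'etale sheaves of $\Lambda$-modules $B$ on the schemes $Y_\alpha/G$, with compatible pull-back maps. Let $N^n(B)$ be the $n$th cohomology group of the cone of
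\[
R\Gamma(Y_0/G,B)\to\colim R\Gamma(Y_\alpha/G,B).
\]
Short exact sequences of such systems give long exact sequences. If all the $Y_\alpha$ have dimension at most $d$, then $N^n(B)=0$ for $n>2d$. Write $q$ for the quotient maps and put $B_0:=q_*\Lambda$. Our hypothesis is that $N^*(B_0)=0$, and we need to show that $N^*(\Lambda)=0$.

Suppose first that $G$ is cyclic of order $p$, with generator $\sigma$. Put $t:=\sigma-1$ and $B_i:=t^iB_0$. Let $C$ be the direct image of the constant sheaf $\Lambda$ on the fixed locus $Y_\alpha^G$. For $1\le i\le p-1$, we have the exact sequences
\begin{gather*}
0\to B_{p-i}\to B_0\xrightarrow{(t^i,\,\mathrm{res})}B_i\oplus C\to0,\\
0\to B_{p-1}\to\Lambda\to C\to0.
\end{gather*}
Exactness is checked on stalks. At a free orbit, $B_0$ has stalk $\Lambda[t]/t^p$ and $C$ has stalk zero. At a fixed point, $t$ acts by zero and $B_0\to C$ is an isomorphism.

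The first sequence gives
\[
N^n(B_i)\oplus N^n(C)\cong N^{n+1}(B_{p-i}).
\]
By descending induction on $n$, all the groups $N^n(B_i)$ and $N^n(C)$ are zero. The second sequence then gives $N^*(\Lambda)=0$.

If $G$ is a $p$-group, we divide by a normal subgroup of order $p$ and use induction on $|G|$. In general, let $P\subset G$ be a Sylow $p$-subgroup. The sheaf $B_0^P$ is the direct image of $\Lambda$ under the finite map $Y_\alpha/P\to Y_\alpha/G$, so $N^*(B_0^P)=0$. The operator
\[
[G:P]^{-1}\sum_{g\in G/P}g
\]
splits the inclusion $\Lambda=B_0^G\subset B_0^P$, compatibly in $\alpha$. Thus $N^*(\Lambda)=0$.
\end{proof}

\subsection{Quotients of smooth varieties}

\begin{thm}\label{thm:Quotient}
Let $\bar Y$ be a smooth projective variety with an action of a finite group $G$, and let $Y\subset\bar Y$ be a dense $G$-stable open subscheme. Then the restriction $\sK(\bar Y/G)\to\sK(Y/G)$ is an equivalence, and
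\[
\dim\sK^i(Y/G)=\dim H^i(\bar Y/G).
\]
\end{thm}

\begin{proof}
Let $(\bar Y_\alpha)$ be the system of $G$-equivariant compactifications of $Y$ which dominate $\bar Y$. These are cofinal among all compactifications of $Y$: given $\bar Y'$, take the closure of $Y$ in $\bar Y\times\prod_{g\in G}\bar Y'$, embedded by $y\mapsto(y,(gy)_g)$. The quotients $\bar Y_\alpha/G$ are cofinal among the compactifications of $Y/G$: given $\bar X$, take the closure of $Y$ in $\bar Y\times\bar X$.

By Proposition~\ref{prop:Birational} and Theorem~\ref{thm:Extension}, the map
\[
\sK^*(\bar Y)\to\colim\sK^*(\bar Y_\alpha)\cong\sK^*(Y)
\]
is an isomorphism. Corollary~\ref{cor:Ranks} gives $H^*(\bar Y)\cong\colim H^*(\bar Y_\alpha)$, and Proposition~\ref{prop:Smith} then gives $H^*(\bar Y/G)\cong\colim H^*(\bar Y_\alpha/G)$. Applying Corollary~\ref{cor:Ranks} and Theorem~\ref{thm:Extension} once more, we find that
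\[
\sK^*(\bar Y/G)\to\colim\sK^*(\bar Y_\alpha/G)\cong\sK^*(Y/G)
\]
is an isomorphism. The formula for the dimension follows from Theorem~\ref{thm:Duality}.
\end{proof}

\section{The finiteness theorem}

\subsection{The main result}
We use the following form of de Jong's theorem \cite[Theorem 7.3]{dJ}. For an integral projective $k$-scheme $\bar X$, there are a smooth projective variety $\bar Y$ with an action of a finite group $G$, and a $G$-invariant alteration $\bar Y\to\bar X$, such that $k(\bar Y)^G$ is purely inseparable over $k(\bar X)$.

\begin{thm}\label{thm:Main}
Take $X\in\Sch/k$. Then $H_i^S(X,\Lambda)$ is finite for all $i$, and is zero for $i>\dim X$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:Singular}, it suffices to prove the same assertions for $\sK^i(X)$. We proceed by induction on $d:=\dim X$, starting with the empty scheme.

We may replace $X$ with the source of a universal homeomorphism to $X$. We may also replace $X$ with $X'$, given an abstract blow-up square in which $Z$ and $Z'$ have dimension less than $d$. This follows from the induction hypothesis and the exact sequence
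\[
\sK^{i-1}(Z')\to\sK^i(X)\to\sK^i(X')\oplus\sK^i(Z).
\]
Passing to $X_{\mathrm{red}}$, separating the irreducible components and using Chow's lemma, we may thus assume that $X$ is integral and quasi-projective.

Apply de Jong's theorem to a compactification of $X$, and let $Y\subset\bar Y$ be the inverse image of $X$. We have the proper map $g:Y/G\to X$, and there is a power $q$ of $p$ with $k(Y/G)^q\subset k(X)$. Let $\mathcal A\subset g_*\sO_{Y/G}$ be the coherent $\sO_X$-algebra of sections $a$ with $a^q\in\sO_X$. Then $g$ factors as
\[
Y/G\to\Spec_X\mathcal A\to X,
\]
where the first map is proper and birational and the second is a finite universal homeomorphism. We may therefore replace $X$ with $Y/G$.

By Theorem~\ref{thm:Quotient}, $\sK^i(Y/G)$ has the same dimension as $H^i(\bar Y/G)$. Since $\bar Y/G$ is projective of dimension $d$, this group is finite, and vanishes for $i>d$.
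\end{proof}

\begin{proof}[Proof of the theorem of the introduction]
For $m$ a power of $p$, (1) follows from Theorem~\ref{thm:Main} and the coefficient sequences. For $m$ prime to $p$ it is the theorem of Suslin--Voevodsky, and these two cases give the general one.

Part (2) is the combination of Theorems~\ref{thm:Singular}, \ref{thm:Extension} and \ref{thm:Main} with Corollary~\ref{cor:Ranks}(1).

In the situation of (3), there are a dense open $U\subset X$ and a dense $G$-stable open $Y\subset\bar Y$ such that the inclusion of function fields defines a universal homeomorphism $Y/G\to U$. Proposition~\ref{prop:Birational} gives $\sK(X)\cong\sK(U)\cong\sK(Y/G)$, and we conclude by Theorem~\ref{thm:Quotient}.
\end{proof}

\subsection{Some consequences}

\begin{cor}
Take $X\in\Sch/k$. For each $m\ge1$, multiplication by $m$ on $H_i^S(X,\Z)$ has finite kernel and cokernel. For $i>\dim X$, the group $H_i^S(X,\Z)$ is uniquely $p$-divisible.
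\end{cor}

\begin{proof}
The cokernel is a subgroup of $H_i^S(X,\Z/m)$, and the kernel is a quotient of $H_{i+1}^S(X,\Z/m)$.
\end{proof}

\begin{cor}
Let $k'\supset k$ be an algebraically closed field. For $X\in\Sch/k$, the map $H_i^S(X,\Z/p^r)\to H_i^S(X_{k'},\Z/p^r)$ is an isomorphism.
\end{cor}

\begin{proof}
We may assume $r=1$. By Theorem~\ref{thm:Singular}, the functors $C_*(X)\otimes\Lambda$ and $C_*(X_{k'})\otimes\Lambda$ invert universal homeomorphisms and take abstract blow-up squares to cocartesian squares. The reductions in the proof of Theorem~\ref{thm:Main} thus allow us to assume that $X=Y/G$, as in Theorem~\ref{thm:Quotient}. The two groups then have the same finite dimension. The map between them is injective, since $k'$ is a filtered colimit of smooth $k$-algebras, each of which has a $k$-point.
\end{proof}

\begin{cor}
Let $X$ and $X'$ be quotients of smooth projective varieties by finite groups of arbitrary order. If $X$ and $X'$ are birational, then $H^i_\et(X,\Z/p)$ and $H^i_\et(X',\Z/p)$ have the same dimension for all $i$.
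\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:Quotient} to the inverse images of a common dense open subscheme.
\end{proof}

\begin{rem}
Let $X_0$ be separated and of finite type over a finite field, and let $X$ be its base change to the algebraic closure. Geisser \cite{GeS} studies the homology of the cone of $1-\varphi$ on $C_*(X)$, where $\varphi$ is the Frobenius in the Galois group. By our theorem, these groups with coefficients in $\Z/m$ are finite for every $m\ge1$. We make no claim about the Suslin homology of $X_0$ itself.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AD} B. Antieau and R. Datta, {\em Valuation rings are derived splinters}, Math. Z. 299 (2021).

\bibitem{SGA4} M. Artin, A. Grothendieck and J.-L. Verdier, {\em Th\'eorie des topos et cohomologie \'etale des sch\'emas} (SGA 4), Lecture Notes in Math. 269, 270, 305.

\bibitem{BS} B. Bhatt and P. Scholze, {\em Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017).

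\bibitem{Bl} S. Bloch, {\em The moving lemma for higher Chow groups}, J. Algebraic Geom. 3 (1994).

\bibitem{Br} G. Bredon, {\em Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{CR} A. Chatzistamatiou and K. R\"ulling, {\em Hodge--Witt cohomology and Witt-rational singularities}, Doc. Math. 17 (2012).

\bibitem{Ci} D.-C. Cisinski, {\em Descente par \'eclatements en $K$-th\'eorie invariante par homotopie}, Ann. of Math. 177 (2013).

\bibitem{CD} D.-C. Cisinski and F. D\'eglise, {\em Triangulated categories of mixed motives}, Springer, 2019.

\bibitem{EHIK1} E. Elmanto, M. Hoyois, R. Iwasa and S. Kelly, {\em Cdh descent, cdarc descent, and Milnor excision}, Math. Ann. 379 (2021).

\bibitem{EHIK2} E. Elmanto, M. Hoyois, R. Iwasa and S. Kelly, {\em Milnor excision for motivic spectra}, J. reine angew. Math. 779 (2021).

\bibitem{EK} E. Elmanto and A. Khan, {\em Perfection in motivic homotopy theory}, Proc. London Math. Soc. 120 (2020).

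\bibitem{GK} O. Gabber and S. Kelly, {\em Points in algebraic geometry}, J. Pure Appl. Algebra 219 (2015).

\bibitem{GeD} T. Geisser, {\em Duality via cycle complexes}, Ann. of Math. 172 (2010).

\bibitem{GeS} T. Geisser, {\em On Suslin's singular homology and cohomology}, Doc. Math., Extra Volume Suslin (2010).

\bibitem{GS} T. Geisser and A. Schmidt, {\em Tame class field theory of singular varieties over algebraically closed fields}, Doc. Math. 21 (2016).

\bibitem{Ho} M. Hoyois, {\em A quadratic refinement of the Grothendieck--Lefschetz--Verdier trace formula}, Algebr. Geom. Topol. 14 (2014).

\bibitem{Hu} K. H\"ubner, {\em The adic tame site}, Doc. Math. 26 (2021).

\bibitem{HS} K. H\"ubner and A. Schmidt, {\em The tame site of a scheme}, Invent. Math. 223 (2021).

\bibitem{dJ} A. J. de Jong, {\em Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996).

\bibitem{KS} B. Kahn and R. Sujatha, {\em Birational motives, II: Triangulated birational motives}, Int. Math. Res. Not. (2017).

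\bibitem{KM} S. Kelly and M. Morrow, {\em $K$-theory of valuation rings}, Compos. Math. 157 (2021).

\bibitem{Le} M. Levine, {\em The homotopy coniveau tower}, J. Topol. 1 (2008).

\bibitem{MVW} C. Mazza, V. Voevodsky and C. Weibel, {\em Lecture notes on motivic cohomology}, Clay Math. Monogr. 2, 2006.

\bibitem{Se} J.-P. Serre, {\em How to use finite fields for problems concerning infinite fields}, Contemp. Math. 487 (2009).

\bibitem{St} The Stacks Project authors, {\em The Stacks Project}.

\bibitem{SV96} A. Suslin and V. Voevodsky, {\em Singular homology of abstract algebraic varieties}, Invent. Math. 123 (1996).

\bibitem{SV00} A. Suslin and V. Voevodsky, {\em Relative cycles and Chow sheaves}, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. 143, 2000.

\bibitem{Te} M. Temkin, {\em Inseparable local uniformization}, J. Algebra 373 (2013).

\bibitem{Te2} M. Temkin, {\em Relative Riemann--Zariski spaces}, Israel J. Math. 185 (2011).

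\bibitem{Vo} V. Voevodsky, {\em Cancellation theorem}, Doc. Math., Extra Volume Suslin (2010).

\end{thebibliography}
\end{document}
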